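# A short proof of the near-diagonal expansion of hypoelliptic heat kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin de Verdière, Hillairet and Trélat proved a complete small-time expansion of the heat kernel of a Hörmander operator near the diagonal, at regular and singular points. We prove their theorem in full from a single local energy inequality, which we also prove. Dilation turns the error term of that inequality at scale $\varepsilon$ into the quantity being estimated at scale $2\varepsilon$. An induction on dyadic scales then shows that the rescaled heat kernel is smooth at $\varepsilon=0$, and the expansion is its Taylor series.

## 1. Introduction

### 1.1 Setting

Let $M$ be an $n$-manifold with a smooth positive measure $\mu$. Let $X_1,\dots,X_m$ be smooth real vector fields that are *bracket generating*: together with their iterated brackets they span every tangent space. Let
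$$
\triangle=\sum_i X_i^2+X_0-\mathbb V,\qquad X_0=\sum_i a_iX_i+\sum_{i,j}b_{ij}[X_i,X_j].
$$
Here $a_i$ and $\mathbb V$ are smooth complex functions, and the $b_{ij}$ are smooth real functions. Theorem A of [CHT] is the case $b=0$; the terms $b_{ij}$ appear in a remark following it.

As in [CHT], we assume that $\triangle$, acting in the sense of distributions on some domain containing $C_c^\infty(M)$, generates a strongly continuous semigroup on $L^2(M,\mu)$. If there is a boundary, $M$ denotes the interior and the boundary conditions are part of the domain. Let $e(t,\cdot,\cdot)$ be the kernel of $e^{t\triangle}$ with respect to $\mu$.

Let $D_q^l\subset T_qM$ be the span of the brackets of length at most $l$. The weights at $q$ are $w_j=\min\{l:\dim D^l_q\ge j\}$. Put
$$
Q=w_1+\dots+w_n,\qquad \delta_\varepsilon x=(\varepsilon^{w_1}x_1,\dots,\varepsilon^{w_n}x_n)\quad(\varepsilon\in\mathbb R).
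$$
The statement of the theorem relies on two textbook facts about privileged coordinates [Be; J, Ch. 2].

* **(P1)** In privileged coordinates at $q$, the limits $\widehat X_i=\lim_{\varepsilon\to0}\varepsilon\,\delta_\varepsilon^*X_i$ exist and are bracket generating on $\mathbb R^n$.
* **(P2)** If brackets $Z_1,\dots,Z_n$ of lengths $w_1,\dots,w_n$ form a basis of $T_qM$, then $x\mapsto\exp(\sum x_jZ_j)(q)$ is the inverse of a privileged chart at $q$.

Let $S\subset M$ be a submanifold on which the weights are constant. It may be a single arbitrary point, a neighbourhood of a regular point, or part of a stratum. Let $\Phi_q:V\to M$, for $q\in S$, be inverses of privileged charts at $q$, smooth in $(q,x)$. By (P2), such families exist locally on $S$. Only the germs of the charts matter, so we take $V$ to be an open cube centred at $0$. Write
$$
V_\varepsilon=\{x:\delta_\varepsilon x\in V\},\qquad \Phi_q^*\mu=\rho_q(x)\,dx.
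$$
Thus $V_{-\varepsilon}=V_\varepsilon$ and $V_0=\mathbb R^n$.

Let $\widehat e^{\,q}$ be the heat kernel, with respect to $\rho_q(0)\,dx$, of
$$
\widehat\triangle^q=\sum_i\widehat X_i^2+\sum_{i,j}b_{ij}(q)[\widehat X_i,\widehat X_j].
$$
For $b=0$ this is the usual self-adjoint operator. In general it is the operator defined by its sectorial form on $\{u\in L^2:\widehat X_iu\in L^2\text{ for all }i\}$. We use only that it generates a semigroup on a dilation-invariant domain containing $C_c^\infty$.

### 1.2 The theorem

**Theorem 1.** *The function*
$$
E(q,\varepsilon,t,x,y)=
\begin{cases}
|\varepsilon|^Q\,e\big(\varepsilon^2t,\Phi_q(\delta_\varepsilon x),\Phi_q(\delta_\varepsilon y)\big),&\varepsilon\ne0,\\
\widehat e^{\,q}(t,x,y),&\varepsilon=0,
\end{cases}
$$
*is $C^\infty$ in all variables on $\{q\in S,\ \varepsilon\in\mathbb R,\ t>0,\ x,y\in V_\varepsilon\}$.*

**Corollary 2** (Theorem A of [CHT]). *There are functions $f_j^q(t,x,y)$, smooth on $S\times(0,\infty)\times\mathbb R^{2n}$, such that for every $N$*
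$$
|\varepsilon|^Q e\big(\varepsilon^2t,\Phi_q(\delta_\varepsilon x),\Phi_q(\delta_\varepsilon y)\big)
=\widehat e^{\,q}(t,x,y)+\sum_{j=1}^N\varepsilon^jf_j^q(t,x,y)+O(|\varepsilon|^{N+1})
$$
*in $C^\infty(S\times(0,\infty)\times\mathbb R^{2n})$ as $\varepsilon\to0$. For every $\lambda\neq0$,*
$$
f_j^q(t,x,y)=\lambda^{-j}|\lambda|^Qf_j^q(\lambda^2t,\delta_\lambda x,\delta_\lambda y).\tag{1}
$$
*In particular, $f_j^q(t,0,0)=0$ for odd $j$.*

*Proof.* The expansion is Taylor's formula for $E$, with $f_j^q=\frac1{j!}\partial_\varepsilon^jE|_{\varepsilon=0}$. To get (1), compare Taylor coefficients in
$$
E(q,\lambda\varepsilon,t,x,y)=|\lambda|^QE(q,\varepsilon,\lambda^2t,\delta_\lambda x,\delta_\lambda y).
$$
The last assertion is (1) with $\lambda=-1$. ∎

Taking $t=1$ and $\varepsilon=\sqrt\tau$ gives the expansion in half-integer powers of the time $\tau$. The uniformity and smoothness in $q$, near regular points and along strata, are contained in the dependence on $q\in S$.

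### 1.3 Earlier proofs, and what is new

Métivier [Me] found the leading asymptotics on the diagonal in the equiregular case. The full on-diagonal expansion was proved by Malliavin calculus by Ben Arous [BA], Takanobu [T] and Léandre [L]; see also Inahama and Taniguchi [IT].

There are analytic proofs of the on-diagonal expansion for self-adjoint operators on closed manifolds. Dave and Haller [DH] treat the equiregular case with the calculus of van Erp and Yuncken. Marinescu and Savale [MS] use finite propagation speed and rescaling.

The only proof I know of the full statement of Corollary 2 is that of Colin de Verdière, Hillairet and Trélat [CHT]. Following Barilari [Ba], it iterates Duhamel's formula on $\mathbb R^n$. To control the iterates it uses:

* a damped modification of the rescaled operator;
* a uniform polynomial Hörmander condition;
* global subelliptic estimates in weighted Sobolev spaces;
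* Gaussian bounds for the nilpotent heat kernel and its derivatives;
* a localization theorem, to return to the original kernel.

**What is new here is the proof**, and specifically Lemma 5, which replaces all of these steps. We never compare $e$ with the heat kernel of an auxiliary operator, and we need no estimate at infinity. Besides (P1) and (P2), we quote only basic facts about distributions, semigroups and classical pseudodifferential operators. Even Hörmander's hypoellipticity theorem is not assumed.

Several ingredients are borrowed. Section 2 is Kohn's argument [K], written for an evolution equation with parameters. The operator on the product space in §3.1 and the use of negative dilations are as in [CHT]. Reading an expansion as smoothness of a dilation-covariant family is the point of view of [DS] and [EY].

Sections 2 and 3 contain the whole proof. Section 4 is a supplement that recovers the formula of [CHT] for the coefficients.

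## 2. A local energy inequality

On $\mathbb R^d$, let $\Lambda=(1-\sum\partial_j^2)^{1/2}$, $\|v\|_s=\|\Lambda^sv\|_{L^2}$ and $\|v\|=\|v\|_0$. We use the standard pseudodifferential operators with symbols in $S^s_{1,0}$ [H, §18.1]. An operator of order $s$ maps $H^{s'+s}$ to $H^{s'}$. Orders add under composition, and a commutator has order one less than the sum of the orders. These statements are uniform over bounded sets of symbols.

A *smooth family of distributions* is one whose pairing with each test function is smooth in the parameters. One parameter may be a time $t\ge0$, in which case smoothness includes $t=0$. The Banach–Steinhaus theorem has the following standard consequence.

* **(B)** If $u$ is a smooth family and $\chi\in C_c^\infty$, then on any compact set of parameters $\chi u$ is bounded and $C^1$ with values in $H^s$, for all sufficiently negative $s$.

Smooth families are preserved by parameter derivatives, and by differential operators and changes of variables that depend smoothly on the parameters.

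Let $\Omega\subset\mathbb R^d$ be open. Call
$$
L=\sum_iX_i^2+\sum_ia_iX_i+Y+c
$$
*admissible* if its data are smooth in $z\in\Omega$ and in a finite-dimensional parameter $p$, the vector fields $X_i$ and $Y$ are real, and the $X_i$ are bracket generating for each $p$. The functions $a_i$ and $c$ may be complex. Put $H=\partial_t-L$.

**Lemma 3.** *Let $L$ be admissible, let $p$ range over a compact set, and let $\omega\Subset\Omega$ be open. There is $\sigma>0$ with the following property. Let $s\in\mathbb R$, and let $\chi,\tilde\chi\in C_c^\infty(\omega)$ with $\tilde\chi=1$ near $\operatorname{supp}\chi$. Then every smooth family $u(t)$ satisfies*
$$
\|\chi u(t_1)\|_s^2+\int_{t_0}^{t_1}\|\chi u\|_{s+\sigma}^2\,dt
\le C\|\chi u(t_0)\|_s^2+C\int_{t_0}^{t_1}\big(\|\tilde\chi u\|_s^2+\|\chi Hu\|_s^2\big)\,dt
\tag{2}
$$
*for $0\le t_0\le t_1$, with $C$ independent of $p,u,t_0,t_1$. The norms are allowed to be infinite.*

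*Proof.* Take a real $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $\omega$. Multiply $X_i,a_i,Y,c$ by $\zeta$, and add the fields $(1-\zeta)\partial_j$ to the list of the $X_i$. This does not change $L$ on $\omega$. So we may assume that $L$ is admissible on $\mathbb R^d$, with data constant outside a compact set. All constants below are uniform in $p$.

For $v\in H^\infty=\bigcap_sH^s$ put
$$
\mathcal N(v)^2=\|v\|^2+\sum_i\|X_iv\|^2 .
$$

*Step 1: $\|v\|_\sigma\lesssim\mathcal N(v)$ for some $\sigma>0$.*

Suppose a bracket $Z$ satisfies $\|Zv\|_{\gamma-1}\lesssim\mathcal N(v)$, where $0<\gamma\le1$. Each $X_i$ does so with $\gamma=1$. Let $W=[X_i,Z]$ and $B=\Lambda^{\gamma-2}W$, so that $B$ has order $\gamma-1$. Then
$$
\|Wv\|_{\gamma/2-1}^2=(Wv,Bv)=(Zv,X_i^*Bv)-(X_iv,Z^*Bv).
$$
Since $X^*=-X-\operatorname{div}X$ for a real field $X$, the operators $X_i^*B+BX_i$ and $Z^*B+BZ$ have order $\gamma-1$. Hence
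$$
\|X_i^*Bv\|_{1-\gamma}\lesssim\|X_iv\|+\|v\|,\qquad \|Z^*Bv\|\lesssim\|Zv\|_{\gamma-1}+\|v\|.
$$
It follows that $\|Wv\|_{\gamma/2-1}\lesssim\mathcal N(v)$.

By compactness there is an $r$ such that the brackets of length at most $r$ span $\mathbb R^d$ at every $(p,z)$. Inverting their Gram matrix writes each $\partial_j$ as a combination of them, with coefficients bounded together with all derivatives. With $\sigma=2^{1-r}$ we get $\|\partial_jv\|_{\sigma-1}\lesssim\mathcal N(v)$ for all $j$, which proves Step 1.

*Step 2: the energy estimate.*

For $0<\eta\le1$ let $A=\Lambda^se^{-\eta\Lambda^2}\chi$. This operator has order $s$, uniformly in $\eta$. By (B), $v=Au$ is $C^1$ in $t$ with values in $H^\infty$, and
$$
\partial_tv=Lv+AHu+[A,L]\tilde\chi u.
$$
The identity $[A,X_i^2]=2X_i[A,X_i]+[[A,X_i],X_i]$ shows that
$$
[A,L]=B_0+\sum_iX_iB_i,
$$
where all the $B_i$ have order $s$, uniformly in $\eta$. Since $Y$ is real, integration by parts gives
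$$
\operatorname{Re}(Lv,v)\le-\mathcal N(v)^2+C\mathcal N(v)\|v\|,\qquad
|([A,L]\tilde\chi u,v)|\le C\|\tilde\chi u\|_s\,\mathcal N(v).
$$
Put $F=\|\tilde\chi u\|_s+\|\chi Hu\|_s$. Then $\|v\|+\|AHu\|\lesssim F$, so
$$
\tfrac12\tfrac d{dt}\|v\|^2\le-\mathcal N(v)^2+CF\,\mathcal N(v)\le-\tfrac12\mathcal N(v)^2+C'F^2.
$$
Integrate from $t_0$ to $t_1$ and use Step 1. As $\eta\downarrow0$, the norms $\|v\|$ and $\|v\|_\sigma$ increase to $\|\chi u\|_s$ and $\|\chi u\|_{s+\sigma}$. Monotone convergence gives (2). ∎

**Corollary 4.** *Let $L$ be admissible, and let $u$ be a smooth family of distributions on $\Omega$ with parameters $(p,t)$.*

*(a) If $Hu$ is a smooth function of $(p,t,z)$ for $t>0$, then so is $u$.*

*(b) If $Hu$ is a smooth function for $t\ge0$ and $u|_{t=0}$ is a smooth function of $(p,z)$, then $u$ is a smooth function for $t\ge0$.*

*Proof.* (a) First let $v$ be a smooth family such that $Hv$ is bounded in $C^\infty(\Omega)$, locally uniformly in $p$ and $t>0$. We show that the same holds for $v$.

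Fix a compact set of $p$, an open interval $I\Subset(0,\infty)$ and $\omega\Subset\Omega$. By (B), $v$ is bounded in $L^2_{\rm loc}(I;H^s_{\rm loc}(\omega))$ for some $s$. Averaging (2) over $t_0$ in a small interval shows that such a bound implies bounds in both
$$
L^\infty_{\rm loc}(I;H^s_{\rm loc}(\omega))\quad\text{and}\quad L^2_{\rm loc}(I;H^{s+\sigma}_{\rm loc}(\omega)).
$$
Iteration gives these bounds for every $s$, as required.

Apply this to $v=\partial_{p,t}^\alpha u$, by induction on $|\alpha|$. By Leibniz's rule, $Hv$ equals $\partial_{p,t}^\alpha Hu$ plus differential operators in $z$ applied to lower derivatives of $u$, so the hypothesis holds at each step. Thus all derivatives of $u$ in $(p,t,z)$ are locally bounded, and $u$ is smooth.

(b) Argue in the same way, taking $t_0=0$ instead of averaging. The initial values $\partial_{p,t}^\alpha u|_{t=0}$ are smooth, by the equation $\partial_tu=Lu+Hu$. ∎

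## 3. Proof of Theorem 1

We work in the charts $\Phi_q$ and usually omit $q$ from the notation. Write $z=(x,y)$ and $\delta_\lambda z=(\delta_\lambda x,\delta_\lambda y)$.

### 3.1 The rescaled equation

Put $X_i^\varepsilon=\varepsilon\,\delta_\varepsilon^*X_i$ for $\varepsilon\neq 0$, and $X_i^0=\widehat X_i$. The $j$-th coefficient of $X_i^\varepsilon$ has the form $\varepsilon^{1-w_j}c(q,\delta_\varepsilon x)$ with $c$ smooth. It has a limit as $\varepsilon\to0$ by (P1). Taylor's formula with integral remainder therefore shows that it is smooth in $(q,\varepsilon,x)$, including at $\varepsilon=0$.

The same is then true of the coefficients of $L^\varepsilon=\varepsilon^2\delta_\varepsilon^*\triangle(\delta_\varepsilon)_*$, because
$$
L^\varepsilon=\sum_i(X_i^\varepsilon)^2+\varepsilon\sum_i(a_i\circ\delta_\varepsilon)X_i^\varepsilon+\sum_{i,j}(b_{ij}\circ\delta_\varepsilon)[X_i^\varepsilon,X_j^\varepsilon]-\varepsilon^2\,\mathbb V\circ\delta_\varepsilon .
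$$
We have $L^0=\widehat\triangle^q$. With $\top$ denoting the transpose for Lebesgue measure, define on $V_\varepsilon\times V_\varepsilon$
$$
\mathcal L^\varepsilon=\tfrac12\big(L^\varepsilon_x+(L^\varepsilon)^\top_y\big),\qquad H^\varepsilon=\partial_t-\mathcal L^\varepsilon.
$$
Transposition preserves admissibility, since $X^\top=-X-\operatorname{div}X$. The fields $X_i^\varepsilon/\sqrt2$, acting in $x$ and in $y$ separately, are bracket generating on the product. So on any bounded open subset of $\mathbb R^{2n}$, the operator $\mathcal L^\varepsilon$ is admissible with parameter $p=(q,\varepsilon)$, for $\varepsilon$ in an interval *containing $0$*.

Now let
$$
k(t,x,y)=e(t,\Phi_q(x),\Phi_q(y))\,\rho_q(y)
$$
be the Schwartz kernel of $e^{t\triangle}$ in the chart, regarded as a distribution in $z$ for each $t\ge0$. It is continuous in $t$, by strong continuity and the kernel theorem. For $\psi\in C_c^\infty$ we have
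$$
\tfrac d{dt}e^{t\triangle}\psi=\triangle e^{t\triangle}\psi=e^{t\triangle}\triangle\psi,
$$
which says that $\partial_tk=\triangle_xk=\triangle_y^\top k$. In particular $k$ is a smooth family in $t\ge0$. It is also a smooth family in $(q,t)$, because $q$ enters only through $\Phi_q$ and $\rho_q$.

For $\varepsilon\ne0$ put
$$
K^\varepsilon(t,z)=|\varepsilon|^Qk(\varepsilon^2t,\delta_\varepsilon z).
$$
This is a smooth family for $\varepsilon\neq0$, and it satisfies
$$
H^\varepsilon K^\varepsilon=0,\qquad K^\varepsilon(0)=\delta(x-y),\qquad K^{\lambda\varepsilon}(t,z)=|\lambda|^QK^\varepsilon(\lambda^2t,\delta_\lambda z)\quad(\lambda\ne0).
\tag{3}
$$
Let $K^0=\rho_q(0)\,\widehat e^{\,q}$ be the Schwartz kernel of $e^{t\widehat\triangle^q}$. For fixed $q$, the same argument shows that $K^0$ is a smooth family in $t\ge0$ and satisfies the first two identities in (3). It satisfies the third because $\widehat\triangle^q$ is homogeneous and its domain is dilation invariant.

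Since $K^\varepsilon=\rho_q(\delta_\varepsilon y)\,E$, we must show that $K$ is a smooth function for $t>0$. By Corollary 4(a), **it suffices to show that $K$ is a smooth family of distributions across $\varepsilon=0$.**

### 3.2 The scaling lemma

In the rest of this section, a *family* means a smooth family $u^\varepsilon(t)$ of distributions on $V_\varepsilon\times V_\varepsilon$, with parameters $q\in S$, $\varepsilon\ne0$ and $t\ge0$.

* A family is *homogeneous* if $u^\varepsilon(t,z)=\kappa\,u^{2\varepsilon}(t/4,\delta_{1/2}z)$ for some constant $\kappa$.
* A family is *bounded* if, for every $\chi\in C_c^\infty(\mathbb R^{2n})$ and every compact set of $(q,t)$, there is an $s$ such that $\|\chi u^\varepsilon(t)\|_s=O(1)$ as $\varepsilon\to0$, uniformly on that set.

Homogeneity is preserved by $\partial_q$, by $\partial_\varepsilon$ and by division by $\varepsilon$; the last two operations double $\kappa$. Boundedness is preserved by sums, and by differential operators in $z$ whose coefficients are smooth across $\varepsilon=0$.

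**Lemma 5.** *Let $u$ be a homogeneous family whose initial value $u^\varepsilon(0)$ is independent of $(q,\varepsilon)$. If $H^\varepsilon u^\varepsilon$ is bounded, then $u$ is bounded.*

*Proof.* Fix a compact set of $q$ and a time interval $[0,T]$. Let $U_R=\delta_R\big((-1,1)^{2n}\big)$, with $R$ arbitrarily large. It suffices to treat one $\chi\in C_c^\infty(U_{2R})$ equal to $1$ on $U_R$. Put $\tilde\chi=\chi\circ\delta_{1/2}$. This function is supported in $U_{4R}$ and equals $1$ on $U_{2R}$.

Choose $\varepsilon_0>0$ small and $s$ sufficiently negative so that the following hold, uniformly in $(q,t)$:

* $\overline{U_{4R}}\subset V_\varepsilon\times V_\varepsilon$ for $|\varepsilon|\le2\varepsilon_0$;
* $\|\chi H^\varepsilon u^\varepsilon(t)\|_s$ is bounded for $0<|\varepsilon|\le\varepsilon_0$;
* $g_\varepsilon(t):=\|\chi u^\varepsilon(t)\|_s^2$ is bounded for $\varepsilon_0\le|\varepsilon|\le2\varepsilon_0$.

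The second condition can be met by hypothesis, and the third by (B). In particular $g_\varepsilon(0)$, which is independent of $(q,\varepsilon)$, is finite.

Homogeneity gives
$$
\tilde\chi\,u^\varepsilon(t)=\kappa\,\big(\chi\,u^{2\varepsilon}(t/4)\big)\circ\delta_{1/2}.
$$
Composition with the fixed linear map $\delta_{1/2}$ is bounded on $H^s$. Hence $\|\tilde\chi u^\varepsilon(t)\|_s^2\le Cg_{2\varepsilon}(t/4)$.

Apply Lemma 3 with $t_0=0$ and with $\varepsilon$ in the compact interval $[-\varepsilon_0,\varepsilon_0]$. We obtain
$$
g_\varepsilon(t)\le C_0+C_1\int_0^tg_{2\varepsilon}(\tau/4)\,d\tau
\qquad(0<|\varepsilon|\le\varepsilon_0,\ 0\le t\le T),
\tag{4}
$$
with $C_0,C_1$ independent of $q$ and $\varepsilon$. Enlarge $C_0$ so that $g_\varepsilon\le C_0$ for $\varepsilon_0\le|\varepsilon|\le2\varepsilon_0$.

We claim that $g_\varepsilon(t)\le C_0e^{C_1t}$ on $[0,T]$ whenever $0<|\varepsilon|\le2\varepsilon_0$. This is true for $|\varepsilon|\ge\varepsilon_0$. If it is true for $2\varepsilon$, then (4) gives
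$$
g_\varepsilon(t)\le C_0+C_1\int_0^tC_0e^{C_1\tau}\,d\tau=C_0e^{C_1t}.
$$
The claim follows by induction on the dyadic scale of $\varepsilon$. ∎

### 3.3 Smoothness across $\varepsilon=0$

We apply Lemma 5 three times. By (3), each family to which we apply it is homogeneous, with initial value $\delta(x-y)$ or $0$.

**(i) All derivatives of $K$ are bounded.** Let $\partial^\alpha$ be a derivative in $(q,\varepsilon)$, using local coordinates on $S$. Differentiating $H^\varepsilon K^\varepsilon=0$ gives
$$
H^\varepsilon\partial^\alpha K=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(\partial^\beta\mathcal L)\,\partial^{\alpha-\beta}K.\tag{5}
$$
By Lemma 5 and induction on $|\alpha|$, every $\partial^\alpha K$ is bounded. Derivatives involving $t$ are then bounded too, because $\partial_t^lK=\mathcal L^lK$.

Consequently, for each test function $\phi$, the function $\langle K^\varepsilon(t),\phi\rangle$ of $(q,\varepsilon,t)$ extends smoothly to $\varepsilon=0$ from each side.

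**(ii) The two sides match.** For families and for operators, write
$$
(\Theta u)^\varepsilon=\frac{u^\varepsilon-u^{-\varepsilon}}{\varepsilon}.
$$
Apply $\Theta$ to (5) with $\partial^\alpha=\partial_\varepsilon^j$. This gives
$$
H^\varepsilon\,\Theta\partial_\varepsilon^jK
=\sum_{i=1}^j\binom ji(\partial_\varepsilon^i\mathcal L)\,\Theta\partial_\varepsilon^{j-i}K
+\sum_{i=0}^j\binom ji(\Theta\partial_\varepsilon^i\mathcal L)\,(\partial_\varepsilon^{j-i}K)^{-\varepsilon}.
$$
The operators $\Theta\partial_\varepsilon^i\mathcal L$ have coefficients smooth across $\varepsilon=0$, so the second sum is bounded by (i). By Lemma 5 and induction on $j$, every $\Theta\partial_\varepsilon^jK$ is bounded.

Thus the values of $\partial_\varepsilon^j\langle K,\phi\rangle$ at $\varepsilon$ and at $-\varepsilon$ differ by $O(|\varepsilon|)$. The two extensions in (i) therefore have the same $\varepsilon$-derivatives of every order at $\varepsilon=0$, for all $(q,t)$. Together they form one smooth function.

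**(iii) The value at $\varepsilon=0$ is $K^0$.** Fix $q$, that is, take $S=\{q\}$. We have
$$
H^\varepsilon\,\frac{K^\varepsilon-K^0}\varepsilon=\frac{\mathcal L^\varepsilon-\mathcal L^0}\varepsilon\,K^0,
$$
and the right side is bounded by (B). By Lemma 5, $(K^\varepsilon-K^0)/\varepsilon$ is bounded. Hence $K^\varepsilon\to K^0$.

So $K$ is a smooth family of distributions across $\varepsilon=0$. By §3.1, this proves Theorem 1. ∎

## 4. Supplement: the coefficients

The proof in [CHT] also expresses the coefficients as convolutions of the nilpotent heat kernel. This follows quickly from the above.

Fix $q$. Let $K_j$ and $L_j$ be the Taylor coefficients of $K^\varepsilon$ and $L^\varepsilon$ at $\varepsilon=0$. The $L_j$ have polynomial coefficients, and $L_0=\widehat\triangle^q$. The $f_j^q$ are obtained by dividing the series $\sum\varepsilon^jK_j$ by the Taylor series of $\rho_q(\delta_\varepsilon y)$. Let $\mathcal C_j(t)$ be the operator with kernel $K_j(t)$, so that $\mathcal C_0(t)=e^{tL_0}$.

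**Proposition 6.** *For $\psi\in C_c^\infty(\mathbb R^n)$, the map $t\mapsto\mathcal C_j(t)\psi$ is smooth from $[0,\infty)$ to the Schwartz space $\mathcal S$. For $j\ge1$,*
$$
\mathcal C_j(t)\psi=\sum_{i=1}^j\int_0^te^{(t-\tau)L_0}\,L_i\,\mathcal C_{j-i}(\tau)\psi\;d\tau .
$$

*Proof.* Put $v_j(t)=\mathcal C_j(t)\psi$. Taking Taylor coefficients in $\partial_tK^\varepsilon=L_x^\varepsilon K^\varepsilon$ gives
$$
(\partial_t-L_0)v_j=\sum_{i=1}^jL_iv_{j-i},\qquad v_0(0)=\psi,\qquad v_j(0)=0\quad(j\ge1).\tag{6}
$$
By Corollary 4(b) and induction, each $v_j$ is smooth on $[0,\infty)\times\mathbb R^n$.

Off the diagonal we have $K^\varepsilon(0)=0$. By Corollary 4(b), $K$ is smooth there up to $t=0$. It vanishes there to infinite order at $t=0$, because $\partial_t^lK=\mathcal L^lK$. The same is then true of each $K_j$. By (3),
$$
K_j(t,x,y)=\lambda^{Q-j}K_j(\lambda^2t,\delta_\lambda x,\delta_\lambda y)\qquad(\lambda>0).
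$$
Differentiate this identity in $(t,x)$, and then take $1/\lambda=\max_i|x_i|^{1/w_i}$. For bounded $(t,y)$ and large $x$, the point $(\delta_\lambda x,\delta_\lambda y)$ stays in a compact set off the diagonal. Hence each derivative of $K_j$ is $O(\lambda^N)$ for every $N$.

It follows that $v_j\in C^\infty([0,\infty);\mathcal S)$. The generator $L_0$ is closed and its domain contains $C_c^\infty$, so its domain contains $\mathcal S$. Duhamel's formula therefore applies to (6), and gives the result. ∎
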